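# An Euler product for the Kac–Moody correction factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macdonald's identity for the Poincaré series of a Weyl group acquires a correction factor $\mathfrak m$ in infinite type. In affine type, the evaluation of $\mathfrak m$ is Macdonald's constant term identity. We prove a product formula for $\mathfrak m$ for every generalized Cartan matrix. The new factors are indexed by closed paths on the boundary of the Tits cone. At $t=0$ the formula gives a cancellation-free rule for the root multiplicities of every symmetrizable Kac–Moody algebra of indefinite type.

## 1. The problem and previous results

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Write $W$ for its Weyl group, $Q$ and $Q^\vee$ for its root and coroot lattices, and $\Phi$ for its set of **real** roots. Put
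$$c_\beta=\frac{1-tz^\beta}{1-z^\beta},\qquad \Delta=\prod_{\beta\in\Phi^+}c_\beta .$$
For $\beta>0$ we expand $c_{-\beta}=(t-z^\beta)/(1-z^\beta)$ in powers of $z^\beta$. The *correction factor* is the power series $\mathfrak m$ defined by
$$\sum_{w\in W}t^{\ell(w)}=\mathfrak m\sum_{w\in W}\prod_{\beta\in\Phi^+}c_{w\beta}.\tag{1}$$
It enters the Gindikin–Karpelevich formula and Macdonald's spherical function formula for Kac–Moody groups over local fields [BGKP, BGR].

The best previous results are as follows.

- In finite type, $\mathfrak m=1$ [M1]. In affine type, Macdonald [M2] gave a product formula, equivalent to the constant term conjecture proved by Cherednik [Ch].
- In indefinite type, Muthiah, Puskás and Whitehead [MPW] proved that $\mathfrak m$ is $W$-invariant, and computed it by a recursion and by an alternating sum. Lee, Liu and Oliver [LLO] expanded a closely related series in characters, with alternating sums as coefficients.
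- Bardy-Panse, Gaussent and Rousseau [BGR, Remarks 7.4] note the lack of a product formula in the general case. In [MPW, §4], a formula as concrete as the affine one is called "probably unavailable".

At $t=0$, the series $\mathfrak m$ encodes the imaginary root multiplicities (compare [CFL, Open Problem 1]). The known general formulas for these are recursive or alternating [BM, CFL]. The multiplicities also count good Lyndon words and, for indivisible roots in symmetric type, stable components of quiver varieties. Making this explicit has given only upper bounds, in rank two [T] and in some rank three cases [CT]. Legros [Le] recently proved Frenkel's upper bound for $A_1^{++}$.

Our starting point is an idea of Kang, Lee and Lee [KLL]. They expand a logarithm as a signed sum over concatenations, group the terms by the underlying cyclic word, and evaluate the contribution of each word. In symmetric rank two they obtain a formula for root multiplicities with contributions $0$ and $\pm1$. We apply this regrouping to the logarithm of an operator having $\mathfrak m\Delta$ as an eigenvalue. No negative contributions survive.

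## 2. Statement of the results

Unless stated otherwise, $A$ is indecomposable and of indefinite type. It need not be symmetrizable.

Let $V=\operatorname{Hom}(Q^\vee,\mathbb R)$. Roots define vectors of $V$, and $s_\beta x=x-\langle x,\beta^\vee\rangle\beta$. Let $X\subset V$ be the Tits cone, with interior $X^\circ$ and closure $\overline X$. Call $x$ *generic* if the numbers $\langle x,\alpha_i^\vee\rangle$ are linearly independent over $\mathbb Q$. Put
$$N(x)=\{\beta\in\Phi^+:\langle x,\beta^\vee\rangle<0\},\qquad \Phi_x=\{\beta\in\Phi:\langle x,\beta^\vee\rangle=0\},$$
and let $W_x$ be the group generated by the $s_\beta$ with $\beta\in\Phi_x$.

If $x$ lies in an open chamber, $\beta>0$ and $\langle x,\beta^\vee\rangle>0$, define $d(\beta;x)$ by
$$2d(\beta;x)+1=\sum_{\gamma>0,\ s_\beta\gamma<0}\operatorname{sgn}\langle x,\gamma^\vee\rangle .$$
For $x$ in the chamber of $u\in W$, the right side is $\ell(s_\beta u)-\ell(u)$. So $d(\beta;x)$ is a nonnegative integer, and it vanishes exactly for Bruhat covers.

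For a sequence of roots $\beta_1,\dots,\beta_r$ we always write $u_j=s_{\beta_{j-1}}\cdots s_{\beta_1}$. We call $u_{r+1}$ its *product*.

**Definition.** Let $\nu\in\overline X$ and let $\eta\in X$ be generic. An *$\eta$-jump from $\nu$* is a nonempty sequence $\beta_1,\dots,\beta_r\in\Phi^+$ such that

1. each $k_j=\langle u_j\nu,\beta_j^\vee\rangle$ is a positive integer;
2. the numbers $\langle u_j\eta,\beta_j^\vee\rangle/k_j$ strictly increase.

The jump has *endpoint* $u_{r+1}\nu$, *length* $r$ and *content* $\sum k_j\beta_j$. Its *defect* is $d=\sum_j d(\beta_j;u_j(\nu+\varepsilon\eta))$ for small generic $\varepsilon>0$.

Now fix $\eta$, which serves only to break ties. A *loop* is a nonempty cyclic sequence of $\eta$-jumps in which each jump starts at $\tau$ times the endpoint of the previous one. Here $0<\tau<1$, and $\tau$ may vary from jump to jump. The length $r$, defect $d$ and content of a loop $\Lambda$ are the sums of those of its jumps, and
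$$\operatorname{wt}\Lambda=(1-t)^r\,t^d .$$
Let $\operatorname{Aut}\Lambda$ be its group of rotational symmetries. The loop is *primitive* if this group is trivial.

Loops are periodic analogues of Lakshmibai–Seshadri paths and Hecke paths [Li, KM, GR]. The tie-breaking follows the alcove model [LP].

Call $\alpha\in Q_+$ *full* if every $W$-conjugate of $\alpha$ has support $I$. This holds if $\alpha$ has support $I$ and is antidominant, that is, $\langle\alpha,\alpha_i^\vee\rangle\le0$ for all $i$.

**Theorem 1.** If $\alpha$ is full, there are finitely many loops of content $\alpha$, and
$$[z^\alpha]\log\mathfrak m=\sum_{\Lambda\text{ of content }\alpha}\frac{\operatorname{wt}\Lambda}{|\operatorname{Aut}\Lambda|}.$$

By Lemma 9 below, such a loop is determined by its cyclic word of pairs $(\beta_j,k_j)$. Its starting point is the Perron–Frobenius eigenvector of the product of the reflections. Deciding whether a word is a loop therefore takes finitely many sign tests.

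For any generalized Cartan matrix, let $K$ be the set of nonzero antidominant $\alpha\in Q_+$ with connected support. It is a set of representatives for the $W$-orbits of positive imaginary roots [Kac, Theorem 5.4]. For $\alpha\in K$ with support of indefinite type, put
$$Z_\alpha(y)=\prod_{\Lambda}\frac1{1-(\operatorname{wt}\Lambda)\,y}.$$
The product runs over the primitive loops of content $\alpha$ for the subdiagram $\operatorname{supp}\alpha$. If the support is affine, let $Z_\alpha(z^\alpha)$ be the known Macdonald–Cherednik factor of that subdiagram, denoted $\mathfrak m_\alpha$ in [MPW, §4].

**Theorem 2.** For every generalized Cartan matrix,
$$\mathfrak m=\prod_{\alpha\in K}\ \prod_{\beta\in W\alpha}Z_\alpha(z^\beta).$$

Following [MPW], write $\mathfrak m=\prod(1-t^nz^\alpha)^{-m(\alpha,n)}$ and $\sum_n m(\alpha,n)t^n=(1-t)^2\chi_\alpha(t)$. In affine type $\chi_\alpha$ has nonnegative coefficients. This fails in general, and [MPW] suggest that positivity might persist "in a more subtle form". Part (b) below gives such a form.

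**Corollary 3.** Let $\alpha\in K$ have support of indefinite type, and take loops for that subdiagram.

(a) If $A$ is symmetrizable, $\operatorname{mult}\alpha$ is the number of primitive loops of content $\alpha$ and defect $0$.

(b) If $\alpha$ is indivisible in $Q$, then $\chi_\alpha=\sum_\Lambda(1-t)^{r-2}t^d$, summed over the loops of content $\alpha$. In particular $\chi_\alpha\in\mathbb N[t,1-t]$.

**Corollary 4.** Let $A=\begin{pmatrix}2&-a\\-a&2\end{pmatrix}$ with $a\ge3$, and put $\theta=(a+\sqrt{a^2-4})/2$. The multiplicity of a positive imaginary root $p\alpha_1+q\alpha_2$ is the number of primitive necklaces with $p$ ones and $q$ twos in which every run is shorter than $\theta$ times the preceding run.

Tingley [T] imposed the same inequality on Dyck paths and obtained an upper bound. Imposed cyclically, it is exact.

**Example.** Take $A_1^{++}$, with simple roots $a,b,c$ satisfying $(a,b)=-1$, $(b,c)=-2$ and $(a,c)=0$. The loops of content $a+2b+2c$ are listed below. Each bracket is one jump and lists its terms $k_j\beta_j$.

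| Loop | Weight |
|---|---|
| $[2b][a,2c]$ | $(1-t)^3$ |
| $[b][c][b][a,c]$ | $(1-t)^5$ |
| $[2b+c][a,c]$; $[b][b+2c][a]$; $[b][a][b+2c]$ | $t(1-t)^3$ each |
| $[a+b][c][b][c]$ | $t(1-t)^4$ |
| $[a+b][b+2c]$; $[b][a+b+2c]$ | $t^2(1-t)^2$ each |

The weights sum to $2(1-t)^2$. Two loops have defect $0$, in agreement with the known multiplicity $2$.

**Plan of the proof.** Section 3 constructs an operator $\Psi$ with eigenvalue $\mathfrak m\Delta$. Sections 4 and 5 prove a Lefschetz-type formula, which converts this eigenvalue into a trace over fixed rays. Section 6 evaluates the trace by cyclic cancellation.

## 3. The correction factor as an eigenvalue

In this section $A$ is any generalized Cartan matrix. Let $P$ be the lattice generated by $Q$ and the fundamental weights in a realization of $A$. In the twisted group algebra of $W$ over the fraction field of $\mathbb Z[t][P]$, put
$$T_i^{(k)}=\frac{(1-t)z^{(k+1)\alpha_i}}{1-z^{\alpha_i}}+c_{-\alpha_i}s_i\qquad(k\in\mathbb Z).$$
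The elements $T_i=T_i^{(0)}$ are the Demazure–Lusztig operators. They satisfy the braid relations and $(T_i-t)(T_i+1)=0$ [Lu]. One checks directly that
$$T_i^{(-1)}=tT_i^{-1},\qquad T_i(1)=t,\qquad 1+T_i=(1+s_i)c_{\alpha_i}.$$
For $v\in W$ write $T_v=\sum_u b_{v,u}\,u$.

For generic $x\in X$, an *$x$-chain* is a possibly empty sequence of pairs $(\beta_j,k_j)\in\Phi^+\times\mathbb Z_{>0}$ for which the numbers $\langle u_jx,\beta_j^\vee\rangle/k_j$ are positive and strictly increasing. Put
$$L(x,g)=\sum_{x\text{-chains with product }g}\ \prod_j(1-t)\,t^{d(\beta_j;u_jx)}z^{k_j\beta_j}.$$

**Proposition 5.** For generic dominant $\lambda$ and $g,u\in W$,
$$b_{gu,u}=L(u\lambda,g)\prod_{\beta\in N(u\lambda)}c_{-\beta}.$$

The proof adapts a wall-crossing argument known in finite type [SZZ, KW].

*Proof.* For $\mu\in V$ put $T_i(\mu)=T_i^{(\lfloor\langle\mu,\alpha_i^\vee\rangle\rfloor)}$. For a word $\mathbf i=(i_l,\dots,i_1)$ with product $w=s_{i_l}\cdots s_{i_1}$, put
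$$T_{\mathbf i}(\mu)=T_{i_l}(s_{i_{l-1}}\cdots s_{i_1}\mu)\cdots T_{i_2}(s_{i_1}\mu)\,T_{i_1}(\mu).$$
Checking one letter at a time gives
$$T_{\mathbf i}(\mu+p)=z^{-wp}\,T_{\mathbf i}(\mu)\,z^p\qquad(p\in P).\tag{2}$$

Suppose that $\mu$ takes no integer value on a real coroot. We claim that
$$T_{\mathbf i}(\mu)=t^{(l-\ell(w))/2}\,T_w(\mu),\tag{3}$$
where $T_w(\mu)$ depends only on $w$ and $\mu$.

By Tits' solution of the word problem, it suffices to treat words in a finite standard parabolic subgroup of rank at most two. By (2) we may translate $\mu$ by the root lattice of this subsystem, so that $|\langle\mu,\gamma^\vee\rangle|<1$ for all its roots $\gamma$. Let $u$ be the element of the subgroup whose chamber contains $\mu$. Then $T_i(\mu)$ equals $T_{s_iu}T_u^{-1}$ if $s_iu>u$, and $tT_{s_iu}T_u^{-1}$ otherwise. Hence $T_{\mathbf i}(\mu)=t^{(l+\ell(u)-\ell(wu))/2}T_{wu}T_u^{-1}$, which proves (3).

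Now fix a reduced word for $v$, and follow $T_v(\sigma\lambda)$ as $\sigma$ increases. For small $\sigma>0$ it equals $T_v$. It changes only at values $\sigma_0$ where
$$\sigma_0\langle v'\lambda,\beta^\vee\rangle=k\in\mathbb Z_{>0}\quad\text{for some }v'=s_\beta v<v .$$
Since $\lambda$ is generic, exactly one factor changes there, from $T_i^{(k-1)}$ to $T_i^{(k)}$. It is the factor whose deletion gives a word for $v'$.

We have $T_i^{(k-1)}-T_i^{(k)}=(1-t)z^{k\alpha_i}$. Move this monomial to the left using (2). It becomes $z^{k\beta}$, and the remaining factors form the operator attached to the shortened word at $\sigma_0\lambda$. The arguments of their floor functions are not integers, so we may increase $\sigma_0$ slightly and apply (3). This gives
$$T_v(\sigma_0^-\lambda)=T_v(\sigma_0^+\lambda)+(1-t)\,t^{d(\beta;v'\lambda)}z^{k\beta}\,T_{v'}(\sigma_0^+\lambda).$$
Iterating, we get $T_v=\sum_{u\le v}L_\sigma(u\lambda,vu^{-1})\,T_u(\sigma\lambda)$. Here $L_\sigma$ retains the chains whose ratios all exceed $1/\sigma$.

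Finally write $\sigma\lambda=p+\mu_0$ with $p\in P$ and $\mu_0$ bounded. Then $T_u(\mu_0)$ takes finitely many values. By (2), the coefficient of $u'<u$ in $T_u(\sigma\lambda)$ carries the factor $z^{u'p-up}$, whose height tends to infinity with $\sigma$. The coefficient of $u$ is always $\prod_{\beta\in N(u\lambda)}c_{-\beta}$. Letting $\sigma\to\infty$ proves the proposition. ∎

Fix a height bound $H$, and work over $R=\mathbb Q[t][Q_+]/(z^\beta:\operatorname{ht}\beta>H)$. A *kernel* is an $R$-valued function $F(x,g)$, for $x$ in an open chamber and $g\in W$, with two properties:

- it vanishes for $g$ outside a finite set independent of $x$;
- it depends on $x$ only through the signs of finitely many real coroots.

Kernels act on functions of chambers by $(Ff)(x)=\sum_gF(x,g)f(gx)$, and they form an algebra under composition.

Identify the chambers with $W$. Call $F$ *balanced* if, for each $i$, it preserves the functions satisfying $f(us_i)=f(u)$. Equivalently,
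$$F(x,g)+F(x,gs_\beta)\ \text{ is unchanged when $x$ crosses only the wall of }\beta.\tag{4}$$
Balanced kernels form a subalgebra, and they preserve constant functions. So $\Sigma(F)=\sum_gF(x,g)$ is independent of $x$ and defines a homomorphism from this subalgebra to $R$.

**Proposition 6.** The formula $\Psi(x,g)=L(x,g)\prod_{\beta\in N(x)}c_\beta$ defines a balanced kernel, and $\Sigma(\Psi)=\mathfrak m\Delta$.

*Proof.* Only finitely many sequences $(\beta_j,k_j)$ contribute in $R$. So, for generic $x$, the value of $\Psi$ depends only on the signs of finitely many linear forms. By Proposition 5 it is constant on each chamber. Along a generic segment in the convex set $X^\circ$, it therefore changes only at those of these finitely many hyperplanes that are walls. Thus $\Psi$ is a kernel.

Its matrix entry from $u$ to $v$ is $b_{v,u}E(u)$, where $E(u)=\prod_{\beta\in N(u\lambda)}c_\beta/c_{-\beta}$. If $vs_i>v$, then $T_v+T_{vs_i}=T_v(1+s_i)c_{\alpha_i}$. Hence
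$$(b_{v,u}+b_{vs_i,u})\,E(u)=(b_{v,u}+b_{v,us_i})\cdot c_{u\alpha_i}E(u).$$
Both factors on the right are invariant under $u\mapsto us_i$. So $\Psi$ is balanced.

Now let $H\to\infty$. Since $T_v(1)=t^{\ell(v)}$,
$$\sum_vt^{\ell(v)}=\sum_{u,v}b_{v,u}=\Sigma(\Psi)\sum_uE(u)^{-1}=\Sigma(\Psi)\,\Delta^{-1}\sum_u\prod_{\beta>0}c_{u\beta}.$$
The double sum converges $(t,z)$-adically by Proposition 5, since each $c_{-\beta}$ has zero constant term. Comparison with (1) finishes the proof. ∎

## 4. Eigenvectors in the closed Tits cone

From now on $A$ is again indecomposable and indefinite. Let
$$Y=\{\xi\in Q^\vee\otimes\mathbb R: w\xi\ge0\text{ for all }w\in W\}$$
be the dual cone of $\overline X$. For a reduced expression $h=s_{i_1}\cdots s_{i_l}$ we have
$$h\xi-\xi=-\sum_k\langle\alpha_{i_k},\xi\rangle\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee.\tag{5}$$
So every nonnegative antidominant $\xi$ lies in $Y$.

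By [Kac, Theorem 4.3] there is $\zeta\in Q^\vee$ with positive coefficients and $\langle\alpha_i,\zeta\rangle<0$ for all $i$. It is interior to $Y$, so $\overline X$ contains no line. Pairing with $\zeta$ also shows that no nontrivial nonnegative combination of positive roots vanishes in $V$. The inequality $\langle s_\gamma y,\zeta\rangle\ge0$ gives
$$\langle y,\gamma^\vee\rangle\ge-\langle y,\zeta\rangle/\operatorname{ht}\gamma\qquad(y\in\overline X,\ \gamma\in\Phi^+).\tag{6}$$

Each lattice point of $Y$ has an antidominant conjugate, namely one of minimal height. Rational points are dense in $Y$. So for $0\ne\xi\in Y$, the functional $-\xi$ on $Q$ is a nonzero point of the closed Tits cone of the transposed matrix. We may therefore apply (6) and the next lemma to $-\xi$, with roots and coroots exchanged.

A *proper parabolic subgroup* means a conjugate of $W_{I'}$ with $I'\subsetneq I$.

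**Lemma 7.** Let $0\ne y\in\overline X$. If a subgroup $\Gamma\subset W$ preserves an infinite set $\Theta\subset\Phi_y$, then $\Gamma$ lies in a proper parabolic subgroup.

*Proof.* Let $S$ be the real span of the coroots of $\Theta$. We first show that $S\cap Y$ contains a nonzero lattice point.

Some two reflections from $\Theta$ generate an infinite group. Otherwise $|\langle\beta,\gamma^\vee\rangle|\le3$ for all $\beta,\gamma\in\Theta$, so two distinct roots $\gamma,\gamma'\in\Theta$ have coroots that pair equally with all of $\Theta$. Then $\langle\gamma,\gamma'^\vee\rangle=\langle\gamma',\gamma^\vee\rangle=2$, so $s_\gamma s_{\gamma'}$ has infinite order, a contradiction.

The positive coroots of this infinite dihedral group lie in a rational plane in $S$. They accumulate in one rational direction or in two distinct directions. These directions lie in $Y$, because each $w\in W$ makes only finitely many positive coroots negative. By convexity we obtain the required lattice point.

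Choose finitely many lattice points of $S\cap Y$ that span the same subspace as all of them, and let $\xi$ be their sum. After conjugating, we may assume that $\xi$ is antidominant. Let $I'$ be its support. Every lattice point of $S\cap Y$ is supported in $I'$. In particular this holds for $h\xi$ with $h\in\Gamma$.

Suppose that $I'=I$. By [Kac, Theorem 4.3], the set $I_0=\{i:\langle\alpha_i,\xi\rangle=0\}$ is a proper subset whose components have finite type. The finite group $W_{I_0}$ fixes $\xi$ and moves every nearby vector to a positive antidominant one. So $\xi$ is interior to $Y$, contradicting $\langle y,\xi\rangle=0$.

Hence some node $i\notin I'$ is adjacent to $I'$. Suppose that $s_i$ occurs in a reduced word for some $h\in\Gamma$. Its first occurrence contributes a positive coefficient of $\alpha_i^\vee$ to (5), and all terms of (5) are nonnegative. This contradicts $\operatorname{supp}h\xi\subset I'$. So $\Gamma\subset W_{I\setminus\{i\}}$. ∎

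An *eigenpair* is a pair $(g,\nu)$ with $g\in W$, $0\neq\nu\in\overline X$ and $g\nu=\kappa\nu$ for some $\kappa\ge1$. Call it *essential* if $\kappa>1$ and the group generated by $g$ and $W_\nu$ lies in no proper parabolic subgroup.

**Lemma 8.** If an eigenpair $(g,\nu)$ is not essential, there is a nonzero $\omega\in\overline X$ fixed by $g$ with the following properties.

(a) For $\gamma\in\Phi$, the inequality $\langle\omega,\gamma^\vee\rangle>0$ implies $\langle\nu,\gamma^\vee\rangle>0$.

(b) If $\beta_1,\dots,\beta_r\in\Phi^+$ have product $g$ and $\langle u_j\nu,\beta_j^\vee\rangle\ge0$ for all $j$, then every $\beta_j$ lies in $\Phi_\omega$.

(c) The span of $\Phi_\omega$ contains no full $\alpha$.

*Proof.* If $\kappa=1$, take $\omega=\nu$. Then (a) is trivial. Otherwise take a nonzero $\omega\in X$ fixed by $g$ and $W_\nu$.

To prove (a) in this case, let $\langle\omega,\gamma^\vee\rangle>0$. Then $\gamma\notin\Phi_\nu$. Suppose that $\langle\nu,\gamma^\vee\rangle<0$. The roots $\gamma_n=g^{-n}\gamma$ satisfy $\langle\nu,\gamma_n^\vee\rangle\to-\infty$. They are therefore distinct, and eventually negative by (6). Applying (6) to $\omega$ and $-\gamma_n$ gives
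$$\langle\omega,\gamma^\vee\rangle=\langle\omega,\gamma_n^\vee\rangle\le\langle\omega,\zeta\rangle/\operatorname{ht}(-\gamma_n)\longrightarrow0,$$
a contradiction.

For (b), part (a) gives $\langle u_j\omega,\beta_j^\vee\rangle\ge0$. Since
$$0=\omega-g\omega=\sum_j\langle u_j\omega,\beta_j^\vee\rangle\beta_j,$$
all these coefficients vanish. Inductively, $u_j\omega=\omega$ and $\beta_j\in\Phi_\omega$.

For (c), it suffices to show that $W_\omega$ lies in a proper parabolic subgroup. If $\Phi_\omega$ is infinite, this is Lemma 7. Otherwise $W_\omega$ is finite, and averaging produces a nonzero fixed point in $X$. ∎

Let $\rho=\rho(g)\ge1$ be the spectral radius of $g$ on $V$. By the Perron–Frobenius theorem for cones, there is $0\ne\xi\in Y$ with
$$\langle gy,\xi\rangle=\rho\,\langle y,\xi\rangle\qquad(y\in V).\tag{7}$$
For $0\le s<1/\rho$, the operator $(1-sg)^{-1}$ preserves $\overline X$. Write its leading term at the pole $s=1/\rho$ as $(1-s\rho)^{-e}\Pi_g$. Then $\Pi_g$ is nonzero, preserves $\overline X$, and satisfies $g\Pi_g=\Pi_gg=\rho\Pi_g$. It kills no point of $X^\circ$, because $\overline X$ contains no line.

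The next lemma is related to Krammer's study of essential elements of Coxeter groups [Kr].

**Lemma 9.** If $(g,\nu)$ is essential, then $\Phi_\nu$ is finite, $\kappa=\rho(g)$, and $\nu$ spans the $\kappa$-eigenspace of $g$.

*Proof.* Finiteness follows from Lemma 7. We claim that $\langle\nu,\xi\rangle>0$ for every nonzero $\xi\in Y$ satisfying (7). Consider
$$\Theta=\{\gamma\in\Phi:\langle\nu,\gamma^\vee\rangle<0\text{ and }g^n\gamma>0\text{ for all large }n\}.$$

*The set $\Theta$ is infinite.* We have $\nu\notin X$, since an orbit in $X$ contains only one dominant point. So $N(\nu)$ is infinite [Kac, Proposition 3.12]. For $\gamma\in N(\nu)$, the roots $g^n\gamma$ are distinct, and they are negative for $n\ll0$ by (6). Since $g$ changes the sign of only finitely many roots, only finitely many $g$-orbits meet $N(\nu)$, and each has finitely many sign changes. One of them contains infinitely many positive roots, so it lies in $\Theta$.

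*The set $\Theta$ is stable under $g$ and $W_\nu$.* Stability under $g$ is clear. The finite group $W_\nu$ is normalized by $g$ and changes the signs of only finitely many roots, so it also preserves $\Theta$.

For $\gamma\in\Theta$, the dual form of (6) bounds $\rho^n\langle\gamma,\xi\rangle=\langle g^n\gamma,\xi\rangle$ from above. Hence $\langle\gamma,\xi\rangle\le0$. If $\langle\nu,\xi\rangle=0$, then also
$$0\le\langle s_\gamma\nu,\xi\rangle=-\langle\nu,\gamma^\vee\rangle\langle\gamma,\xi\rangle,$$
so $\xi$ vanishes on $\Theta$. The dual form of Lemma 7 then contradicts essentiality. This proves the claim.

The claim and (7) give $\kappa=\rho$. Applying the claim to $\xi=\zeta\circ\Pi_g$ gives $\Pi_g\nu\ne0$. So $e=1$, and $\Pi_g$ is a projection onto the eigenspace $E$.

If $\varphi$ is a nonzero functional on $E$ that is nonnegative on $E\cap\overline X$, the claim applies to $\varphi\circ\Pi_g$ and gives $\varphi(\nu)>0$. Thus $\nu$ is interior to $E\cap\overline X$ in $E$.

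If $\dim E\ge2$, this cone has a nonzero boundary point $\nu'$. A positive power of $g$ fixes every root of $\Phi_\nu$, and $\kappa>1$, so $\Phi_\nu\subset\Phi_{\nu'}$. Then $(g,\nu')$ is essential, and the same argument makes $\nu'$ interior. This contradiction shows that $\dim E=1$. ∎

## 5. A fixed-point formula

Let $\Omega$ be the set of nonzero $\nu\in\overline X$ with $\Phi_\nu$ finite. For a kernel $F$, a point $\nu\in\Omega$ and $\eta$ in an open chamber, put
$$F(\nu,\eta;g)=F(\nu+\varepsilon\eta,g)\qquad(\varepsilon>0\text{ small and generic}).$$
This depends on $\eta$ only through its signs on the coroots of $\Phi_\nu$.

If $F$ is balanced, then (4) holds for $F(\nu,\eta;\cdot)$ when $\eta$ crosses a wall of $\Phi_\nu$. To see this, take $\eta_0\in X^\circ$ on that wall and no other, and apply (4) near $\nu+\varepsilon\eta_0$. It follows that
$$\overline F(\nu,g)=\sum_{h\in W_\nu}F(\nu,\eta;gh)$$
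is independent of $\eta$.

Let $\mathcal B$ consist of the $R$-valued functions $B(\nu,g)$, for $\nu\in\Omega$ and $g\in W/W_\nu$, with two properties:

- $B$ is invariant under positive scaling of $\nu$;
- some finite subset of $W$, independent of $\nu$, meets every coset on which $B$ is nonzero.

This is an algebra under the product
$$(BB')(\nu,g)=\sum_{g_1\in W/W_\nu}B(\nu,g_1)\,B'(g_1\nu,gg_1^{-1}).$$
The map $F\mapsto\overline F$ is a homomorphism from balanced kernels to $\mathcal B$. Define
$$\operatorname{Tr}B=\sum_{(g,\nu)\text{ essential}}B(\nu,g),$$
where $\nu$ is taken up to scaling and $g$ modulo $W_\nu$. The sum is finite by Lemma 9. The pair $(g_2g_1,\nu)$ is essential exactly when $(g_1g_2,g_1\nu)$ is, so $\operatorname{Tr}BB'=\operatorname{Tr}B'B$.

**Proposition 10.** If $\alpha$ is full and $\operatorname{ht}\alpha\le H$, then
$$[z^\alpha]\log\mathfrak m=[z^\alpha]\operatorname{Tr}\log\overline\Psi .$$

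*Proof.* The kernel $\Psi-1$ is nilpotent, so $F=\log\Psi$ is a balanced kernel. We have $\Sigma(F)=\log\mathfrak m+\log\Delta$. The series $\log\Delta$ involves only multiples of real roots, and these are not full. So we must compute $[z^\alpha]\Sigma(F)$.

**Step 1: deformation.** For $\lambda$ in the open fundamental chamber, put
$$x_g(s)=(1-sg)^{-1}\lambda\in X^\circ,\qquad 0\le s<1/\rho(g).$$
Choose $\lambda$ so that no point of these curves lies on two walls. This excludes only countably many sets of dimension less than $\dim V$. The function $f_g(s)=F(x_g(s),g)$ is a step function with finitely many discontinuities. Let $f_g^{\rm end}$ be its final value.

Suppose that $x=x_g(s_0)$ lies on the wall of $\beta$, and put $g'=gs_\beta$. Then $x=s_0g'x+\lambda$. Pairing this equation with a vector satisfying (7) for $g'$ shows that $s_0<1/\rho(g')$. Hence $x_{g'}(s_0)=x$.

The operator $g-g'$ is the rank-one map $y\mapsto\langle y,\beta^\vee\rangle g\beta$. The determinant formula for a rank-one perturbation gives
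$$\det(1-sg)\,\langle x_g(s),\beta^\vee\rangle=\det(1-sg')\,\langle x_{g'}(s),\beta^\vee\rangle .$$
Both determinants are positive near $s_0$. Since walls are locally finite in $X^\circ$, the points $x_g(s)$ and $x_{g'}(s)$ lie in the same chamber for $s\ne s_0$ near $s_0$. By (4), the discontinuities of $f_g$ and $f_{g'}$ at $s_0$ cancel.

All discontinuities are paired in this way. Therefore
$$\Sigma(F)=\sum_gf_g(0)=\sum_gf_g^{\rm end}.$$
As $s\to1/\rho(g)$, the direction of $x_g(s)$ tends to that of $\nu_g=\Pi_g\lambda$, and $(g,\nu_g)$ is an eigenpair.

**Step 2: essential terms.** Let $(g,\nu)$ be essential. For each $h\in W_\nu$ the pair $(gh,\nu)$ is essential too. By Lemma 9, $\rho(gh)=\kappa$ and $\nu_{gh}$ is a positive multiple of $\nu$. So for $s$ near $1/\kappa$,
$$\sum_{h\in W_\nu}f_{gh}(s)=\sum_{h\in W_\nu}F(\nu,x_{gh}(s);gh).$$
The pairing of Step 1, restricted to the walls of $\Phi_\nu$, shows that the right side is constant on $[0,1/\kappa)$. At $s=0$ it equals $\overline F(\nu,g)$. Thus the elements $g$ with $(g,\nu_g)$ essential contribute exactly $\operatorname{Tr}\overline F$.

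**Step 3: the remaining terms.** Suppose that $(g,\nu_g)$ is not essential, and take $\omega$ from Lemma 8. Put $C=\prod_{\beta\in N(\omega)}c_\beta\in R$. Then $F=\log C+\log(\Psi/C)$, and $[z^\alpha]\log C=0$.

Let $x=x_g(s)$ with $s$ near $1/\rho(g)$, and expand $\log(\Psi/C)(x,g)$ in powers of $\Psi/C$. Each term comes from a concatenation of chains with total product $g$. It is multiplied by factors $C^{-1}\prod_{\beta\in N(ux)}c_\beta$, where $u$ is a partial product.

Only finitely many root sequences are involved. So, for $s$ close enough to $1/\rho(g)$, the inequalities $\langle u_jx,\beta_j^\vee\rangle>0$ imply $\langle u_j\nu_g,\beta_j^\vee\rangle\ge0$. By Lemma 8(b), all $\beta_j$ lie in $\Phi_\omega$, and each $u$ fixes $\omega$.

By Lemma 8(a), the points $ux$ and $\omega$ then have the same sign on every root outside $\Phi_\omega$ of height at most $H$. So the extra factors also involve only roots of $\Phi_\omega$. By Lemma 8(c), $[z^\alpha]f_g^{\rm end}=0$. ∎

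## 6. Cyclic cancellation

Assign to a jump the monomial $(1-t)^rt^dz^{\text{content}}$. For $\nu\in\Omega$, consider sequences of $p\ge1$ $\eta$-jumps, with products $g_1,\dots,g_p$, in which the $m$-th jump starts at
$$\sigma_m\,g_{m-1}\cdots g_1\nu,\qquad\text{where }\sigma_1>\dots>\sigma_p>0 .$$
Let $M(\nu,g)$ be the sum of the products of their monomials, over all such sequences with $g_p\cdots g_1\in gW_\nu$. Then $M\in\mathcal B$. Define $D\in\mathcal B$ by $D(\nu,g)=\overline\Psi(\nu,1)$ for $g\in W_\nu$, and $D(\nu,g)=0$ otherwise.

**Lemma 11.** $\overline\Psi=D(1+M)$.

*Proof.* For small generic $\varepsilon$, the ratios in a $(\nu+\varepsilon\eta)$-chain are
$$\langle u_j\nu,\beta_j^\vee\rangle/k_j+\varepsilon\,\langle u_j\eta,\beta_j^\vee\rangle/k_j,$$
and they are compared lexicographically. Such a chain begins with a part, possibly empty, whose roots lie in $\Phi_\nu$. It continues with $p\ge0$ blocks, on which the first term takes constant values $1/\sigma_1<\dots<1/\sigma_p$. If $w_m$ is the product of all reflections before the $m$-th block, that block is precisely a $(w_m\eta)$-jump from $\sigma_mw_m\nu$.

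If $p>0$, the total product moves $\nu$ by a nonzero combination of positive roots with coefficients of one sign, so it is not in $W_\nu$. Hence the initial parts with product $h\in W_\nu$, together with the factor $\prod c_\beta$ in the definition of $\Psi$, sum to $\Psi(\nu,\eta;h)$.

Let $J^\eta(\nu,g)$ be the sum of the monomials of the $\eta$-jumps from $\nu$ with product in $gW_\nu$. It suffices to show that $J^\eta$ is independent of $\eta$. Indeed, we can then sum over the last block within its coset, then over the previous block, and so on, replacing each $w_m\eta$ by $\eta$. The final sum over $h$ gives $D$.

We prove that $[z^\mu]J^\eta$ is independent of $\eta$ by induction on $\operatorname{ht}\mu$. The coefficient $[z^\mu]J^\eta(\nu,g)$ vanishes unless $\mu\ne0$ and $\mu=\nu-g\nu$ in $V$. Assume these conditions, and expand $[z^\mu]\overline\Psi(\nu,g)$ as above.

The constant term of $\Psi(\nu,\eta;h)$ is $\delta_{h,1}$. A block carrying the whole content $\mu$ must have $\sigma_1=1$. So the terms with such a block sum to $[z^\mu]J^\eta(\nu,g)$. All other terms involve only jumps of smaller height. By induction and the summation just described, their total is independent of $\eta$. So is $\overline\Psi$, and the induction is complete. ∎

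**Proof of Theorem 1.** Take $H=\operatorname{ht}\alpha$. Both $D-1$ and $M$ are nilpotent. The Campbell–Hausdorff formula and the trace property give
$$\operatorname{Tr}\log\overline\Psi=\operatorname{Tr}\log D+\operatorname{Tr}\log(1+M).$$
The first term is zero, since no essential pair has $g\in W_\nu$. By Proposition 10,
$$[z^\alpha]\log\mathfrak m=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,[z^\alpha]\operatorname{Tr}M^n.\tag{8}$$

Define a *cycle* in the same way as a loop, but allow any positive factors $\tau_1,\dots,\tau_p$ in the gaps between jumps, subject to $\prod\tau_m<1$. The product and starting point of a cycle form an eigenpair with $\kappa=1/\prod\tau_m$. If the content is $\alpha$, this eigenpair is essential by Lemma 8(b) and (c). By Lemma 9, the roots determine the ray of the starting point. The integers $k_j$ then determine all the points. So there are finitely many cycles of content $\alpha$.

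A term of $[z^\alpha]\operatorname{Tr}M^n$ is a cycle of content $\alpha$ cut at $n$ of its gaps, with one cut marked as the beginning. Within a factor $M$ the numbers $\sigma_m$ decrease, while between factors there is no condition. So the only requirement is that the set of cuts contain
$$U=\{m:\tau_m\ge1\}.$$

Following [KLL], group the terms of (8) by the underlying cycle $\Lambda$. The $n$ choices of marked cut cancel the factor $1/n$. The contribution of $\Lambda$ is therefore
$$\frac{\operatorname{wt}\Lambda}{|\operatorname{Aut}\Lambda|}\sum_{\substack{U\subset S\subset\{1,\dots,p\}\\ S\ne\varnothing}}(-1)^{|S|-1}.$$
Because $\prod\tau_m<1$, the set $U$ is a proper subset of $\{1,\dots,p\}$. So the inner sum is $1$ if $U$ is empty and $0$ otherwise. The cycles with $U$ empty are exactly the loops. ∎

## 7. Consequences

**Proof of Theorem 2.** Propositions 5 and 6 give
$$\mathfrak m\Delta=\sum_gL(\lambda,g)=\sum_vb_{v,1}$$
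for any generalized Cartan matrix. The first expression shows that setting $z^{\alpha_i}=0$ outside a subdiagram yields the correction factor of that subdiagram. The second shows that $\mathfrak m$ is multiplicative over connected components. Hence $[z^\alpha]\log\mathfrak m$ can be computed in the subdiagram $\operatorname{supp}\alpha$, and it vanishes if that support is disconnected.

The series $\log\mathfrak m$ is $W$-invariant [MPW, §3.2] and supported in $Q_+$. So is the logarithm of the claimed product. It therefore suffices to compare their coefficients at antidominant $\alpha$, and both vanish there unless $\alpha\in K$.

For affine support, the equality is the Macdonald–Cherednik formula. For indefinite support, it is Theorem 1, because every loop is uniquely the $n$-fold repetition of a primitive loop, with $n=|\operatorname{Aut}\Lambda|$. ∎

**Proof of Corollary 3.** At $t=0$, equation (1) and the Weyl–Kac denominator identity [Kac, §10.4] give
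$$\mathfrak m|_{t=0}=\prod_{\alpha>0\text{ imaginary}}(1-z^\alpha)^{-\operatorname{mult}\alpha}.$$
Comparing exponents with Theorem 2 proves (a).

If $\alpha$ is indivisible, then $[z^\alpha]\log\mathfrak m=(1-t)^2\chi_\alpha$, and all loops of content $\alpha$ are primitive. Every loop has $r\ge2$, since a reflection has no eigenvalue greater than $1$. This proves (b). ∎

**Proof of Corollary 4.** Every positive imaginary root is full here. Use the coordinates $(\langle x,\alpha_1^\vee\rangle,\langle x,\alpha_2^\vee\rangle)$. The points of a loop lie on the two boundary rays of $\overline X$, spanned by $\nu_1=(1,-\theta^{-1})$ and $\nu_2=(-\theta^{-1},1)$.

Put $B_j=(\theta^j-\theta^{-j})/(\theta-\theta^{-1})$. The positive roots that pair positively with $\nu_1$ are $\gamma_j=B_{j+1}\alpha_1+B_j\alpha_2$ for $j\ge0$. They satisfy
$$\langle\nu_1,\gamma_j^\vee\rangle=\theta^j,\qquad s_{\gamma_j}\nu_1=\theta^{2j+1}\nu_2,$$
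and the step $\gamma_j$ has defect $j$. The same holds with the indices $1$ and $2$ exchanged.

Positive powers of $\theta$ are irrational, so every jump has length one. A loop is thus a cyclic sequence of pairs $(j,k)$, alternating between the two rays, in which $(j,k)$ may be followed by $(j',k')$ exactly when
$$k'<\theta^{\,j+j'+1}k .$$
Defect zero means that every $j$ is $0$. The integers $k$ are then the run lengths of a necklace as in the statement. Theorem 1 at $t=0$, applied to the root and its divisors, finishes the proof. ∎

**Remark.** It is conjectured in [MPW, §1] that $\chi_\alpha$ has alternating coefficients in rank two hyperbolic type. As stated, this is false. Take $a_{12}=-1$, $a_{21}\le-5$ and $\alpha=\alpha_1+2\alpha_2$. The loops are $[\alpha_1][2\alpha_2]$ and $[\alpha_1+\alpha_2][\alpha_2]$, of defects $0$ and $1$. Hence $\chi_\alpha=1+t$.

This can be checked independently. By [MPW, §3.3], the series $(\mathfrak m\Delta)^{-1}$ has no nonconstant term in the imaginary cone. Since $\alpha$ is minimal in that cone,
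$$(1-t)^2\chi_\alpha=[z^\alpha]\Delta^{-1}=(1-t)^2(1+t).$$
We do not decide the conjecture when both off-diagonal entries are at most $-2$.
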